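\documentclass[hidelinks,12pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\mfd}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The optimal local maximum principle for Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

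\begin{document}

\maketitle

\begin{abstract}
We prove a local maximum principle for Ricci flow with the optimal Gaussian constant $1/4$ and optimal growth conditions as $t\searrow0$. This improves results of Lee--Tam and Flower, and corrects the endpoint case of the latter, which is false. On complete flows we need only an upper bound for the scalar curvature. In dimensions three and higher, we show that such a bound is not enough on incomplete flows.
\end{abstract}

\section{Introduction}

Let $(\mfd^n,g(t))_{t\in[0,T)}$, $n\geq2$, be a \emph{Ricci flow}, that is, a smooth solution of
\[
\del_tg(t)=-2\ric(g(t))
\]
on a connected manifold. We write $R$ for its scalar curvature and $\Box:=\del_t-\Delta_{g(t)}$. The flow is \emph{complete} if every $g(t)$ is complete. No curvature bound is implied by this.

A local maximum principle says that a subsolution which is initially nonpositive on a ball stays small at the centre for some time. Building on Perelman \cite{Per02}, Lee and Tam \cite[Theorem 1.1]{LT22} treated $\Box\ph\leq L\ph$ when $\ric$, $L$ and $\ph$ are at most $\alpha t^{-1}$, and obtained decay faster than any power of $t$. Flower \cite[Theorem 4.1]{Flo26} obtained the Gaussian bound $\exp(-Cr^2t^{-1})$, with a constant $C\leq2^{-11}$. She assumes that $\ph\leq1$, that $L\leq\alpha t^{-\gamma}$ for some $\gamma<2$, and that $\ric$ is bounded above by the square of an integrable function of $t$. The main theorem of her paper asserts the following endpoint version.

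\begin{statement}[{\cite[Theorem 1.3]{Flo26}}]\label{Flower}
For some universal $\widehat\beta>0$, the following is true whenever $\beta\leq\widehat\beta$, $\alpha>0$ and $\gamma<2$. Let a possibly incomplete Ricci flow have $B_{g(0)}(p,r)\Subset\mfd$ and $\ric\leq\alpha t^{-\gamma}$. Let $\ph,L$ be continuous on $\mfd\times[0,T)$, with $\ph(\cdot,0)\leq0$ on $B_{g(0)}(p,r)$, and
\[
L\leq(\widehat\beta-\beta)r^2t^{-2},\qquad \ph\leq\exp(\beta r^2t^{-1}),\qquad \Box\ph\leq L\ph\ \text{ where }\ph>0.
\]
Then $\ph(p,t)\leq\exp(-(\widehat\beta-\beta)r^2t^{-1})$ for $t\leq\widehat T(n,\alpha,\gamma,r)$.
\end{statement}

Differential inequalities for continuous functions are understood as follows.

\begin{definition}
We have $\Box\ph\leq C$ at $(x_0,t_0)$ \emph{in the barrier sense} if, for each $\eps>0$, some function $\widetilde\ph$ which is $C^2$ in space and $C^1$ in time touches $\ph$ from below at $(x_0,t_0)$ and has $\Box\widetilde\ph\leq C+\eps$ there. Lower bounds are defined in the same way, by touching from above.
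\end{definition}

Statement \ref{Flower} is false, for every $\widehat\beta>0$ and every $\beta\leq\widehat\beta$. To see this, take the static ball $\mfd=\{|x|<2\}\subset\reals^n$, with $p=0$ and $r=1$. Given $t_*>0$, put $X(t):=(2\widehat\beta)^{1/2}\log(t_*/t)$ and $z:=x_1-X(t)$. Define
\[
\ph:=\exp(\beta t^{-1}-2t)\cos^2z\quad\text{where }|z|<\pi/2,\qquad \ph:=0\quad\text{elsewhere}.
\]
This function vanishes on $\mfd$ up to some time $t_1>0$. Where it is positive,
\[
\frac{\Box\ph}{\ph}=-\frac{\beta}{t^2}+2X'\tan z-2\tan^2z\leq-\frac\beta{t^2}+\frac{(X')^2}{2}=\frac{\widehat\beta-\beta}{t^2}.
\]
So the hypotheses hold with $L=(\widehat\beta-\beta)\max\{t,t_1\}^{-2}$. However, $\ph(p,t_*)=\exp(\beta t_*^{-1}-2t_*)$ violates the conclusion whenever $2t_*^2<\widehat\beta$. The gap is in the proof of \cite[Claim 4.4.2]{Flo26}, where a maximum is taken over a larger ball than the one on which the bound is then improved. That claim plays no part in \cite[Theorem 4.1]{Flo26}.

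In this paper we find the true threshold and the true exponent, and we weaken the curvature hypothesis. For a continuous function $k:(0,T)\to[0,\infty)$, define
\begin{equation}\label{def I}
I_k(y,t):=\inf\left\{\int_0^t(m^2-k^2)\ :\ m\in C^0((0,t]),\ m\geq k,\ 2\int_0^tm\geq y\right\}.
\end{equation}
Write $K(t):=\int_0^tk$. If $y\leq2K(t)$ then $I_k(y,t)=0$. If $K$ is finite, then $m^2-k^2\geq(m-k)^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{I lower}
I_k(y,t)\geq\frac{(y-2K(t))_+^2}{4t},
\end{equation}
with equality when $k=0$.

\begin{theorem}\label{main}
Let $(\mfd^n,g(t))_{t\in[0,T)}$ be a Ricci flow with $B:=B_{g(0)}(p,r)\Subset\mfd$. Let $f,k:(0,T)\to[0,\infty)$ be continuous and integrable near $0$, with $k$ nonincreasing, and write $F(t):=\int_0^tf$ and $K(t):=\int_0^tk$. Assume one of the following.
\begin{enumerate}
\item[(a)] The flow is complete, and $R\leq f^2(t)$ at $p$ and on $\del B$. In this case, set
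\[E(t):=2F(t)+4\sqrt{2nt}.\]
\item[(b)] The flow is possibly incomplete, and $\ric\leq f^2(t)$ on $B$. In this case, set
\[E(t):=4\sqrt n\,F(t)+\sqrt{2nt}.\]
\end{enumerate}
Let $\ph,L:\overline B\times[0,T)\to\reals$ be continuous, with $\ph(\cdot,0)\leq0$. Let $H\in C^1((0,T))$ be bounded below near $0$, and suppose that on $B\times(0,T)$,
\begin{equation}\label{hyp}
\ph\leq e^{H(t)},\qquad L\leq H'(t)+k^2(t),\qquad \Box\ph\leq L\ph\ \text{ in the barrier sense where }\ph>0.
\end{equation}
Then for every $t\in(0,T)$,
\[
\ph(p,t)\leq\exp\Big(H(t)-I_k\big(r-E(t),t\big)\Big)\leq\exp\left(H(t)-\frac{\big(r-E(t)-2K(t)\big)_+^2}{4t}\right).
\]
\end{theorem}

\begin{remark}
Suppose that $\ric\leq\alpha t^{-\gamma}$, $L\leq\alpha t^{-\gamma}$ and $\ph\leq\exp(\alpha t^{1-\gamma})$, where $1<\gamma<2$. Taking $k^2=\alpha\gamma t^{-\gamma}$ gives
\[
\ph(p,t)\leq\exp\left(-(1-o(1))\frac{r^2}{4t}\right)\qquad\text{as }t\searrow0,
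\]
where $o(1)$ depends only on $n,\alpha,\gamma,r$. The same asymptotic bound holds if, for small $t$ and some $a>2$,
\[
\ric,\ L\leq\frac{\alpha}{t^2(\log(1/t))^{a}},\qquad \ph\leq\exp\left(\frac{\alpha}{t(\log(1/t))^{a}}\right).
\]
On complete flows, $\ric$ can be replaced by $R$ in both statements.
\end{remark}

Our second result shows that the exponent, both integrability conditions, and the completeness in (a) are all sharp. Call $\ph$ a \emph{unit subsolution} if it satisfies the hypotheses of Theorem \ref{main} with $H=k=L=0$.

\begin{theorem}\label{sharp}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Let $H\in C^1((0,T))$, and let $k\geq0$ be continuous on $(0,T)$, with $H'+k^2\geq0$. Let $\eps,r>0$ and $t_*\in(0,T)$. On the ball $B=B(p,r)$ in static $\reals^n$, there are continuous $\ph,L$ satisfying $\ph(\cdot,0)=0$ and \eqref{hyp}, such that
\[
\ph(p,t_*)\geq\exp\Big(H(t_*)-I_k\big((1+\eps)r,t_*\big)-C(\eps)\,t_*r^{-2}\Big).
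\]
In particular, if $k$ is not integrable near $0$, then $I_k=0$ and there is no decay.
\item[(ii)] Theorem \ref{main}(a) is false with $E=\kappa F+C\sqrt t$, for any $\kappa<2$ and any $C$, even if $k=0$ and $R\leq f^2$ everywhere.
\item[(iii)] Let $f:(0,\infty)\to(0,\infty)$ be smooth, decreasing and not integrable near $0$. Suppose that $tf^2\to\infty$ as $t\searrow0$, and that $0\leq t(f^2)''\leq C_0|(f^2)'|$. Then there is $T>0$ such that, for every $r>0$ and $t_*\in(0,T)$, some complete Ricci flow on $[0,T)$ with $R,\ric\leq f^2$ has a unit subsolution on $B_{g(0)}(p,r)$ with $\ph(p,t_*)\geq1/2$.
\item[(iv)] Let $n\geq3$ and $\eps>0$. There is an incomplete Ricci flow with $B_{g(0)}(p,1)\Subset\mfd$ and $R\leq\eps$ everywhere, and a unit subsolution on this ball, such that $\ph(p,t_*)\geq1/8$ for some $t_*\leq\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) applies to $f=c/(t\log(e+1/t))$ for every $c>0$. When $n=2$ we have $\ric=\frac12Rg$, so part (iv) covers every dimension in which it could be true. We do not claim that the factor $4\sqrt n$ in (b), or the coefficients of $\sqrt t$ in $E$, are optimal.
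\end{remark}

For the Euclidean heat equation, Chung \cite{Chu99} proved uniqueness in the class $|u|\leq C\exp((a/t)^{\gamma})$ with $\gamma<1$, and Chung and Kim \cite{CK94} showed that it fails for $|u|\leq C\exp(\eps/t)$. This agrees with the threshold above. The speed $2k$ and the formula \eqref{def I} are of the kind familiar from KPP fronts \cite{Fre85}. That some curvature condition is needed was shown in \cite{Flo26}, using Topping's contracting cusp \cite{Top12}, whose curvature is of order $t^{-2}$. The examples in (iii) are variants of that flow.

Case (a) rests on the estimate
\[
|\del_tu|\leq\sqrt{R+\frac n{2t}}+\sqrt{\frac n{2t}}
\]
for $1$-Lipschitz solutions of the heat equation (Theorem \ref{LiYau}). The idea of cancelling the Ricci term in $\Box\Delta u$ against $\Box R$ is due to Bamler and Zhang \cite[Lemma 3.1]{BZ17}, who obtained a bound linear in $R$ for bounded solutions on closed manifolds. The same evolution identities are used for vector fields on complete flows in \cite{HP26}. The distance estimates and cutoff functions of \cite{BZ17} depend on an entropy bound; see also \cite{Hua18} for collapsed initial data. Our constants depend only on $n$.

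In \S\ref{sec Perelman} we construct supersolutions from the distance function, and in \S\ref{sec scalar} we construct them from the heat equation. We prove Theorem \ref{main} in \S\ref{sec main} and Theorem \ref{sharp} in \S\ref{sec sharp}.

\subsection{AI Usage}
This paper was written by an AI system.

\section{Perelman supersolutions}\label{sec Perelman}

The geometry enters the proof of Theorem \ref{main} only through a function of the following kind.

\begin{definition}
A function $\rho$ is a \emph{distance supersolution} at $(x_0,t_0)$ if, for each $\eps>0$, it is touched from above there by a function $\widetilde\rho$, $C^2$ in space and $C^1$ in time, with $|\nabla\widetilde\rho|\leq1$ and $\Box\widetilde\rho\geq-\eps$ at $(x_0,t_0)$.

A continuous function $\rho:\overline B\times[0,T)\to\reals$ is \emph{adapted to} $B=B_{g(0)}(p,r)$ if $\rho\geq r$ on $\del B\times[0,T)$, and $\rho$ is a distance supersolution at each point of $B\times(0,T)$ where $\rho<r$.
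\end{definition}

Write $d(x,t):=\dist_{g(t)}(p,x)$. We use two known results, neither of which needs completeness.

\begin{lemma}[{\cite[Lemma 8.3(a)]{Per02}}]\label{Perelman}
Suppose that $0<r_0\leq d(x_0,t_0)$, that $B_{g(t_0)}(p,d(x_0,t_0))\Subset\mfd$, and that $\ric(g(t_0))\leq\kappa^2$ on $B_{g(t_0)}(p,r_0)$. Then $\Box d\geq-\frac23\kappa^2r_0-(n-1)r_0^{-1}$ at $(x_0,t_0)$, in the barrier sense.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.2]{ST22}}]\label{shrinking}
Under assumption (b) of Theorem \ref{main}, we have $B_{g(t)}(p,r-4\sqrt nF(t))\subseteq B$ for all $t\in[0,T)$.
\end{lemma}

The constant in \cite{ST22} is $4\sqrt{2(n-1)/3}$, which is smaller than $4\sqrt n$. The next lemma removes the singularity of $d$ at $p$.

\begin{lemma}\label{sigma}
Let $t_0>0$, $\kappa\geq0$ and $r_0:=\min\{d(x_0,t_0),\sqrt n/\kappa\}$. Suppose that $B_{g(t_0)}(p,d(x_0,t_0))\Subset\mfd$, and that $\ric(g(t_0))\leq\kappa^2$ on $B_{g(t_0)}(p,r_0)$. If $c$ is a $C^1$ function of time with $c'(t_0)\geq2\sqrt n\kappa$, then $\sqrt{d^2+2nt}+c(t)$ is a distance supersolution at $(x_0,t_0)$.
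\end{lemma}

\begin{proof}
Suppose $x_0\neq p$. Lemma \ref{Perelman} gives an upper barrier $D$ for $d$ with
\[
\Box D\geq-(n-1)d^{-1}-2\sqrt n\kappa-\eps
\]
at $(x_0,t_0)$. Also $|\nabla D|\leq1$ there, since $d$ is $1$-Lipschitz. Put $\sigma:=\sqrt{D^2+2nt}$. At $(x_0,t_0)$ we have $|\nabla\sigma|\leq1$ and
\[
2\sigma\Box\sigma\geq\Box\sigma^2=2D\Box D-2|\nabla D|^2+2n\geq-2d\,(2\sqrt n\kappa+\eps).
\]
Since $d\leq\sigma$, this gives $\Box\sigma\geq-2\sqrt n\kappa-\eps$. If $x_0=p$, then $d^2$ is smooth near $(p,t_0)$ and $\Box(d^2+2nt)=0$ at that point, so we may take $\sigma=\sqrt{d^2+2nt}$.
\end{proof}

\begin{lemma}\label{rho b}
Under assumption (b) of Theorem \ref{main}, there is a function $\rho$ adapted to $B$ with $\rho(p,t)=E(t)$.
\end{lemma}

\begin{proof}
Replace $\mfd$ by a connected precompact neighbourhood of $\overline B$, so that $d$ is continuous, and take $\rho:=\sqrt{d^2+2nt}+4\sqrt nF(t)$. Lemma \ref{shrinking} shows that $\rho\geq r$ on $\del B$. It also shows that $B_{g(t)}(p,d(x,t))\subseteq B$ whenever $\rho(x,t)<r$. At such points Lemma \ref{sigma} applies with $\kappa=f(t)$.
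\end{proof}

\section{Scalar curvature supersolutions}\label{sec scalar}

Throughout this section the flow is complete. We start with a maximum principle that needs no growth assumption, following B.-L. Chen \cite{Che09}.

\begin{lemma}\label{quadratic}
Let $Q$ be smooth on $\mfd\times[0,T)$, with $\Box Q\leq-cQ^2$ wherever $Q>0$, for some $c>0$. Then $Q\leq(ct)^{-1}$. If $Q(\cdot,0)\leq b$ for a constant $b>0$, then also $Q\leq b$.
\end{lemma}

\begin{proof}
Fix $T'<T$. By completeness, $d$ is continuous and proper on $\mfd\times[0,T']$. Choose $\kappa\geq\sqrt n$ such that $\ric\leq\kappa^2$ on the compact set $\{d\leq1\}$. By Lemma \ref{sigma}, the proper function $\rho:=\sqrt{d^2+2nt}+2\sqrt n\kappa t$ is a distance supersolution whenever $t>0$.

Let $b(t)$ denote either $(ct)^{-1}$ or the constant $b$, so that $b'\geq-cb^2$. For $a>0$, put $w:=6c^{-1}(a-\rho)^{-2}$ on $\{\rho<a\}$. Then $\Box w\geq-cw^2$ in the barrier sense. We have $Q<b+w$ near $t=0$ and near $\{\rho=a\}$. At a first point where $Q=b+w$, we would have
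\[
c(b+w)^2\leq-\Box Q\leq cb^2+cw^2,
\]
which is impossible. So $Q<b+w$, and we send $a\to\infty$.
\end{proof}

Since $\Box R=2|\ric|^2\geq\frac2nR^2$, the choice $Q=-R$ recovers Chen's bound $R\geq-\frac n{2t}$.

\begin{theorem}\label{LiYau}
Let $u_0$ be smooth and constant outside a compact set, with $|\nabla u_0|_{g(0)}\leq1$. Then there is a smooth solution of $\Box u=0$ on $\mfd\times[0,T)$ with $u(\cdot,0)=u_0$, such that
\[
|\nabla u|\leq1,\qquad|\del_tu|\leq\sqrt{R+\frac n{2t}}+\sqrt{\frac n{2t}}.
\]
\end{theorem}

\begin{proof}
Solving Dirichlet problems on an exhaustion of $\mfd$ gives a bounded smooth solution $u$. Along Ricci flow we have the identities
\begin{equation}\label{identities}
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad\Box\Delta u=2\langle\ric,\nabla^2u\rangle,\qquad\Box R=2|\ric|^2.
\end{equation}

\textbf{Step 1 - The gradient.} Take $\Lambda>8\sup u^2$, and put $G:=(\Lambda+u^2)|\nabla u|^2$. Then
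\[
\Box G\leq-2|\nabla u|^4-2\Lambda|\nabla^2u|^2+8|u||\nabla u|^2|\nabla^2u|\leq-|\nabla u|^4\leq-(2\Lambda)^{-2}G^2.
\]
Lemma \ref{quadratic} gives $G\leq\Lambda+\sup u^2$. Sending $\Lambda\to\infty$ yields $|\nabla u|\leq1$.

\textbf{Step 2 - The Laplacian.} Take constants $\mu,z>0$, put $\lambda:=(1+z)/(4\mu)$, and consider
\[
Q:=\Delta u+\lambda(|\nabla u|^2-1)-\mu R,\qquad Z:=\nabla^2u-\mu\ric.
\]
By \eqref{identities}, and then completing the square in $\ric$,
\begin{align*}
-\tfrac12\Box Q&=\lambda|\nabla^2u|^2-\langle\ric,\nabla^2u\rangle+\mu|\ric|^2\\
&=\lambda|Z|^2+(2\lambda\mu-1)\langle Z,\ric\rangle+\lambda\mu^2|\ric|^2\\
&\geq\frac{4\lambda\mu-1}{4\lambda\mu^2}|Z|^2=\frac{z}{\mu(1+z)}|Z|^2.
\end{align*}
Step 1 gives $\tr Z\geq Q$, so $|Z|^2\geq Q^2/n$ wherever $Q>0$. Writing $\nu:=\frac n{2t}$, Lemma \ref{quadratic} gives $Q\leq\mu\nu(1+z)/z$. Hence
\[
\Delta u\leq\frac{1+z}{4\mu}+\mu\left(R+\nu+\frac\nu z\right).
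\]
This holds for all $\mu,z>0$, so we may optimise separately at each point. The infimum over $\mu$ is $\sqrt{(1+z)(R+\nu+\nu/z)}$, and the infimum of this over $z$ is $\sqrt{R+\nu}+\sqrt\nu$. The same argument applies to $-u$.
\end{proof}

Integrating in time at a fixed point $x$, we obtain
\begin{equation}\label{drift}
|u(x,t)-u_0(x)|\leq\int_0^t\sqrt{R_+(x,s)}\,ds+2\sqrt{2nt}.
\end{equation}

\begin{lemma}\label{rho a}
Under assumption (a) of Theorem \ref{main}, for each $\eps>0$ there is a function $\rho$ adapted to $B$ with $\rho(p,t)\leq E(t)+2\eps$.
\end{lemma}

\begin{proof}
By smoothing \cite{GW79}, choose $u_0$ as in Theorem \ref{LiYau} within $\eps$ of $\min\{d(\cdot,0),r\}$. Put
\[
\rho:=u+F(t)+2\sqrt{2nt}+\eps.
\]
Then $|\nabla\rho|\leq1$ and $\Box\rho\geq0$ for $t>0$. On $\del B$, \eqref{drift} gives $\rho\geq r$. At $p$, it gives $\rho\leq E(t)+2\eps$.
\end{proof}

\begin{remark}
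The same choice of $u_0$, with $r$ large, gives a distance estimate that is valid on every complete Ricci flow:
\[
\dist_{g(t)}(p,q)\geq\dist_{g(0)}(p,q)-\int_0^t\Big(\sqrt{R_+(p,s)}+\sqrt{R_+(q,s)}\Big)ds-4\sqrt{2nt}.
\]
\end{remark}

\section{Main result}\label{sec main}

Let $\ph,L,H,k$ be as in Theorem \ref{main}. Let $\rho$ be adapted to $B$, and write $y:=r-\rho$. We compare $\ph$ with a front which moves inwards from $\del B$ and flattens as it goes.

\begin{lemma}\label{comparison}
Let $0\leq t_1<t_2<T$. Let $G,X\in C^1([t_1,t_2])$ with $X\geq0$, and let $m>0$ be continuous and nonincreasing on $[t_1,t_2]$. Suppose that on $\overline B\times[t_1,t_2]$,
\[
\ph\leq e^G,\qquad L\leq G'+mX'-m^2.
\]
If the inequality $\ph\leq W:=\exp(G-m(y-X))$ holds at time $t_1$, then it holds on $\overline B\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
Suppose not. Then for small $\eta>0$, the function $e^{-\eta(t-t_1)}\ph/W$ attains a maximum $\theta>1$ at some $(x_0,t_0)$. At this point $\ph>W$, so $t_0>t_1$ and $y>X\geq0$. In particular $x_0\in B$ and $\rho(x_0,t_0)<r$.

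Given $\eps>0$, take the corresponding barriers $\widetilde\ph\leq\ph$ and $\widetilde\rho\geq\rho$, and put
\[
\widetilde W:=\theta\exp\big(\eta(t-t_1)+G-m(t_0)(r-\widetilde\rho-X)\big).
\]
Near $(x_0,t_0)$ and for $t\leq t_0$, we have $0<r-\widetilde\rho-X\leq y-X$ and $m(t_0)\leq m(t)$. Hence $\widetilde W\geq\widetilde\ph$ there, with equality at $(x_0,t_0)$. It follows that $\Box\widetilde W\leq\Box\widetilde\ph\leq L\ph+\eps$ at $(x_0,t_0)$. On the other hand, at the same point,
\[
\Box\widetilde W=\big(\eta+G'+mX'+m\Box\widetilde\rho-m^2|\nabla\widetilde\rho|^2\big)\ph\geq(\eta+L-m\eps)\ph.
\]
This is a contradiction for small $\eps$.
\end{proof}

\begin{theorem}\label{linear}
Let $\lambda>0$ and $m:=\max\{k,\lambda\}$. Then on $\overline B\times(0,T)$,
\[
\ph(x,t)\leq\exp\left(H(t)-\lambda y(x,t)+\lambda\int_0^t\Big(m+\frac{k^2}m\Big)\right).
\]
\end{theorem}

\begin{proof}
Fix $t_2\in(0,T)$ and $\eps>0$, and put $m_\eps(t):=m(t)+\eps t^{-1/2}$. This function is nonincreasing and integrable on $(0,t_2)$. Let $t_1\in(0,t_2)$ be small, and write $\mu:=m_\eps(t_1)$.

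\textbf{Step 1 - The initial layer.} By continuity, $\ph,L\leq\Lambda$ on $\overline B\times[0,t_2]$ for some $\Lambda\geq1$. Apply Lemma \ref{comparison} on $[0,t_1]$, with $G=\log\Lambda+\Lambda t$, $X=\mu t$ and the constant slope $\mu$. At time $t_1$ this gives
\[
\ph\leq\exp\big(H(t_1)-\mu(y-\delta)\big),\qquad\delta:=\mu t_1+\frac{(\log\Lambda+\Lambda t_1-H(t_1))_+}{\mu}.
\]
As $t_1\searrow0$, we have $\mu\to\infty$ and $\mu t_1\leq\int_0^{t_1}m_\eps\to0$, while $H(t_1)$ stays bounded below. Hence $\delta\to0$.

\textbf{Step 2 - The front.} Apply Lemma \ref{comparison} on $[t_1,t_2]$, with $G=H$, slope $m_\eps$, and
\[
X(t):=\delta+\int_{t_1}^t\Big(m_\eps+\frac{k^2}{m_\eps}\Big).
\]
This is allowed because $G'+m_\eps X'-m_\eps^2=H'+k^2\geq L$. We obtain $\ph\leq\exp(H-m_\eps(y-X))$. Since $m_\eps\geq\lambda$ and $\ph\leq e^H$, it follows that $\ph\leq\exp(H-\lambda(y-X))$, whatever the sign of $y-X$. Finally,
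\[
X(t)\leq\delta+2\eps\sqrt t+\int_0^t\Big(m+\frac{k^2}m\Big).
\]
Send $t_1\to0$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$, and put $y_0:=r-E(t)$. By Lemma \ref{rho a} or Lemma \ref{rho b}, the bound of Theorem \ref{linear} holds at $(p,t)$ with $y_0$ in place of $y(p,t)$.

If $y_0\leq2K(t)$, then $I_k(y_0,t)=0$ and there is nothing to prove. Otherwise, choose $\lambda>0$ so that $2\int_0^tm=y_0$. Since $m=\lambda$ wherever $m\neq k$,
\[
\lambda y_0-\lambda\int_0^t\Big(m+\frac{k^2}m\Big)=\int_0^t\frac\lambda m(m^2-k^2)=\int_0^t(m^2-k^2)\geq I_k(y_0,t).
\]
This is the first inequality. The second is \eqref{I lower}.
\end{proof}

\section{Sharpness}\label{sec sharp}

We now prove Theorem \ref{sharp}. By taking products with a Euclidean factor, it is enough to prove (ii) and (iii) for $n=2$, and (iv) for $n=3$.

\subsection{The exponent and the condition on \texorpdfstring{$k$}{k}}

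\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Take $p=0$. Choose $N\geq2$ with $(1+\eps)\sqrt{1-1/N}>1+\eps/2$, and put $w:=\eps r/\pi$. Choose $m$ admissible for $I_k((1+\eps)r,t_*)$, with $\int_0^{t_*}(m^2-k^2)$ within $t_*r^{-2}$ of the infimum. Extend it continuously to $(0,T)$ with $m\geq k$. Put
\[
X(t):=2\sqrt{1-1/N}\int_t^{t_*}m,\qquad a(t):=H(t)-\int_0^t(m^2-k^2)-\frac{Nt}{w^2}.
\]
Let $\ph:=e^{a}\cos^N((x_1-X)/w)$ where $|x_1-X|<\pi w/2$, and $\ph:=0$ elsewhere. Then $\ph\leq e^H$. For some $t_1>0$ we have $X>r+\pi w/2$ on $(0,t_1]$, so $\ph$ vanishes on $\overline B\times[0,t_1]$.

Where $\ph>0$, writing $\xi:=\del_1\log\ph$, we compute
\[
\frac{\Box\ph}\ph=a'-X'\xi-\Big(1-\frac1N\Big)\xi^2+\frac N{w^2}\leq a'+m^2+\frac N{w^2}=H'+k^2.
\]
So \eqref{hyp} holds with $L=\chi(t)(H'+k^2)$, where $\chi$ is a continuous cutoff which vanishes near $0$ and equals $1$ for $t\geq t_1$. Finally, $\ph(p,t_*)=e^{a(t_*)}$ satisfies the required bound.
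\end{proof}

\subsection{The coefficient of \texorpdfstring{$F$}{F}}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
The King--Rosenau solution \cite{Kin93,Ros95} on $S^2$ is
\[
U(dx^2+d\theta^2),\qquad U=\frac{\sinh(-\tau)}{\cosh x+\cosh\tau},\qquad x\in\reals,\quad\theta\in\reals/4\pi\mathbb Z,\quad\tau<0.
\]
It has $R=\coth(-\tau)-U$. Let $p$ and $q$ be the poles $x=+\infty$ and $x=-\infty$. For large $S$, use the time $t:=\tau+S+1\in[0,S+\frac12)$, and take $f^2:=\coth(-\tau)$. Then $F(S)\leq S+C$. Here and below, constants are independent of $S$. The set $B:=\{x>-S\}\cup\{p\}$ is a $g(0)$-ball about $p$, of radius
\[
r\geq\int_{-S}^S\sqrt{U(x,-S-1)}\,dx\geq2S-C.
\]

Let $G$ be the heat kernel of the flow. Put $\ph(\cdot,\tau):=\int_{-2}^\tau G(\cdot,\tau;q,s)\,ds$ for $\tau>-2$, and $\ph:=0$ for earlier times. This solves the heat equation away from $q$. Its value at $p$ when $t=S$ is a constant $c>0$ which does not depend on $S$.

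On the fixed compact interval $-2\leq\tau\leq-\frac12$, the standard Gaussian upper bound for $G$ gives $\ph\leq C(1+|\log\dist(\cdot,q)|)$. On this interval we also have $\dist(\overline B,q)\geq C^{-1}e^{-S/2}$. So $\ph\leq CS$ on $\overline B$. If the theorem held with $\kappa<2$, we would obtain
\[
c\leq CS\exp\left(-\frac{((2-\kappa)S-C\sqrt S)_+^2}{4S}\right),
\]
which is false for large $S$.
\end{proof}

\subsection{The condition on \texorpdfstring{$f$}{f}}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
We may assume $C_0\geq6$. Put $\Theta:=\frac12f^2+\Lambda$, with $\Lambda>0$ so large that $s\Theta(s)\geq8C_0$ for all $s>0$. Then $0\leq s\Theta''\leq C_0|\Theta'|$. Choose $T$ such that $\Theta\leq f^2$ on $(0,T)$.

\textbf{Step 1 - The initial metric.} Let $a\in(0,t_*)$, put $q(A):=\frac12\Theta(A+a)$ for $A\geq0$, and solve
\[
\psi'=2-q\psi,\qquad\psi(0)=0.
\]
Since $q$ is decreasing, $0<\psi\leq2/q\leq4/\Lambda$ for $A>0$. Hence $g_0:=\psi^{-1}dA^2+\psi\,d\theta^2$, with $\theta\in\reals/2\pi\mathbb Z$, is a smooth complete metric on the plane. Let $p$ be its origin. Its scalar curvature $R=-\psi''=q'\psi+q\psi'$ is bounded.

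In the conformal coordinate $z$ defined by $d\log|z|=dA/\psi$, we have $g_0=e^{-h}|dz|^2$ with $dh/dA=q$. Therefore
\[
P:=R+|\nabla h|^2=2q+q'\psi\leq\Theta(A+a).
\]
The distance from $p$ to $\{A=t_*\}$ is at least $\frac12\int_0^{t_*}\sqrt{\Theta(A+a)}\,dA$, which tends to infinity as $a\searrow0$. Fix $a$ so small that $B_{g_0}(p,r)\subseteq\{A\leq t_*\}$.

\textbf{Step 2 - The curvature bound.} Let $g(t)=e^{-h}|dz|^2$ be the maximal complete flow of bounded curvature starting at $g_0$ \cite{Shi89}. By uniqueness \cite{CZ06}, it is rotationally symmetric. Extend $A$ and $\psi$ to later times by letting $2\pi A(z,t)$ be the area of the centred disc through $z$, and $\psi:=|\del_\theta|^2=|\nabla A|^2$.

In each time slice, $\Delta A=d\psi/dA$ and $R=-d^2\psi/dA^2$. So $\del_tA=-\int_0^AR\,dA=\Delta A-2$. Thus $Z:=A+2t$ solves the heat equation, and $\Box\psi\leq0$ by \eqref{identities}. Also $\del_th=\Delta h=R$, so, as in \cite{Ham88},
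\[
\Box P=R^2-2|\nabla^2h|^2\leq0.
\]
Both $\psi$ and $P$ are bounded on compact time intervals. For $P$, this follows from Shi's estimate $|\nabla R|\leq Ct^{-1/2}$. We may therefore use the maximum principle.

Initially $\psi\leq4/\Theta(A+a)\leq(A+a)/(2C_0)$, so at all times
\begin{equation}\label{psi bound}
\psi\leq\frac{Z+a}{2C_0}.
\end{equation}
With $\sigma:=A+t+a$, this gives $\psi\leq\sigma/C_0$. Hence
\[
\Box\,\Theta(\sigma)=-\Theta'(\sigma)-\psi\,\Theta''(\sigma)\geq0,
\]
and so $R\leq P\leq\Theta(\sigma)\leq\Theta(t+a)$. Since $R$ is also bounded below, the flow exists for all time. On $(0,T)$ it satisfies $R,\ric\leq f^2$.

\textbf{Step 3 - The subsolution.} Put
\[
\ph:=1-\frac1{t_*^2}\left((Z-2t_*)^2+\frac{t(Z+a)}{C_0}\right).
\]
Then $\ph\leq1$, and $\Box\ph=t_*^{-2}(2\psi-(Z+a)/C_0)\leq0$ by \eqref{psi bound}. Initially $\ph\leq0$ on $\{A\leq t_*\}$. Finally $Z(p,t_*)=2t_*$, so $\ph(p,t_*)\geq1-3/C_0\geq1/2$.
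\end{proof}

\subsection{Completeness}

In the last example, the flow has a small hole which travels through an almost flat space and carries heat to $p$. In suitable coordinates, the points of $\mfd$ stream around the hole like an ideal fluid around a sphere. If the speed is $\delta$, one expects a scalar curvature of order $\delta^2$. We arrange for the term of that order to be nonpositive.

\begin{proof}[Proof of Theorem \ref{sharp}(iv)]
Let $\bar g$ and $\Delta$ be the Euclidean metric and Laplacian on $\reals^3$, and write $s:=|x|$. Fix $\Lambda\geq\max\{1,4/\eps\}$. Below, $\delta>0$ is small, $T:=5\Lambda\delta^{-2}$, and constants may depend on $\Lambda$ but not on $\delta$.

For a metric $g$, let $W:=g^{ij}\Gamma_{ij}^l\del_l$ be its DeTurck vector field, and put $V:=-W-\delta\del_1$. By \cite[Lemma 2.1]{Shi89},
\[
\cP(g):=-2\ric(g)-\mathcal L_Vg=\Delta g+\delta\del_1g+\cN(g),
\]
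where
\[
\cN(g)=(g^{ij}-\bar g^{ij})\del_i\del_jg+g^{-1}*g^{-1}*\del g*\del g.
\]
Let $\cQ(h)$ be the quadratic part of $\cN(\bar g+h)$. The linearisation of the scalar curvature at $\bar g$ is $R'(h)=\del_i\del_jh_{ij}-\Delta\tr h$.

\textbf{Step 1 - An approximate solution.} On $\reals^3\setminus\{0\}$, let $\Phi:=\frac12\del_1(s^{-1})=-x_1/(2s^3)$, and put
\[
h_0:=-2s^{-1}\bar g,\qquad h_1:=2\Phi\bar g,\qquad h_2:=-\tfrac12(\del_1^2s)\bar g-2s^{-1}dx_1^2+b.
\]
Here $b$ is the unique solution of $\Delta b=-\cQ(h_1)$ whose components are even and homogeneous of degree $-4$. It exists because the components of $\cQ(h_1)$ are even and homogeneous of degree $-6$, while
\[
\Delta(s^{-4}Y)=s^{-6}(12+\Delta_{S^2})Y
\]
for functions $Y$ on $S^2$. The kernel of $12+\Delta_{S^2}$ consists of the spherical harmonics of degree $3$, which are odd. All three tensors are invariant under rotations about the $x_1$-axis. Using $\Delta s=2s^{-1}$, we find
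\begin{equation}\label{orders}
\begin{gathered}
\Delta h_0=\Delta h_1=0,\qquad\Delta h_2+\del_1h_1+\cQ(h_1)=0,\\
R'(h_0)=R'(h_1)=R'(h_2-b)=0.
\end{gathered}
\end{equation}

Consider $g_\delta:=\bar g+\delta h_1+\delta^2h_2$. Locally smoothly away from the origin,
\[
\cP(g_\delta)=O(\delta^3),\qquad\ric(g_\delta)=-\delta\nabla^2\Phi+O(\delta^2),\qquad R(g_\delta)=\delta^2R_2+O(\delta^3).
\]
The function $R_2$ is the sum of $R'(b)$ and terms quadratic in $h_1$, so it is even and homogeneous of degree $-6$. For any metric $g$, the variation of the scalar curvature in the direction $\cP(g)$ is $\Delta_gR+2|\ric|^2-V(R)$. Applying this to $g_\delta$ and comparing the terms of order $\delta^2$ gives
\[
\Delta R_2=-2|\nabla^2\Phi|^2=-\Delta|\nabla\Phi|^2.
\]
So $R_2+|\nabla\Phi|^2$ is even, harmonic and homogeneous of degree $-6$. Harmonic functions of this homogeneity come from spherical harmonics of degree $5$, which are odd. Therefore
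\begin{equation}\label{R2}
R_2=-|\nabla\Phi|^2\leq0.
\end{equation}

Take radial cutoffs $\chi_1,\chi_2$, where $\chi_1$ rises from $0$ to $1$ on $\frac14\leq s\leq\frac12$, and $\chi_2$ does so on $\frac12\leq s\leq\frac34$. Put
\[
\widehat g:=\bar g+\chi_1(\delta h_1+\delta^{3/2}h_0+\delta^2h_2),\qquad J:=\chi_2\cP(\widehat g).
\]
By \eqref{orders} and \eqref{R2}, we have $R(\widehat g)\leq C\delta^{5/2}$ on $\{s\geq1\}$. Moreover, for each $j\geq0$,
\[
|\del^jJ|\leq C_j\delta^{5/2}(1+s)^{-2},\qquad|\del^j(\widehat g-\bar g)|\leq C_j\omega,\qquad\omega:=\delta(1+s)^{-2}+\delta^{3/2}(1+s)^{-1}.
\]

\textbf{Step 2 - An exact solution.} We solve
\[
\del_tg=\cP(g)-(1-\chi_2)\cP(\widehat g),\qquad g(0)=\widehat g,
\]
on $\reals^3\times[0,T]$. For $v:=g-\widehat g$, this reads
\[
v=\cT\big(J+N(v)\big),\qquad N(v):=\cN(\widehat g+v)-\cN(\widehat g),
\]
where $\cT$ is the inverse of $\del_t-\Delta-\delta\del_1$ with zero initial data.

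Fix $\alpha\in(0,1)$, and let $\|\cdot\|$ be the norm of $C^{2+\alpha,1+\alpha/2}(\reals^3\times[0,T])$. Schauder estimates on unit cylinders give
\[
\|\cT w\|\leq C\big(\|w\|_{C^{\alpha,\alpha/2}}+\sup|\cT w|\big),
\]
with $C$ independent of $T$. For $j=0,1,2$ we have $e^{t\Delta}(1+s)^{-j}\leq C(1+t)^{-j/2}$, and the drift term only translates this bound. So by Duhamel's formula,
\[
\cT1\leq C\delta^{-2},\qquad\cT(1+s)^{-1}\leq C\delta^{-1},\qquad\cT(1+s)^{-2}\leq C\log(1/\delta).
\]
In particular, $\|\cT J\|\leq C\delta^{5/2}\log(1/\delta)$.

Now let $\|v\|,\|v'\|\leq\delta^{9/4}$. Since $\cN$ vanishes to second order at $\bar g$,
\[
|N(v)-N(v')|\leq C(\omega+\delta^{9/4})\|v-v'\|,\qquad\|N(v)-N(v')\|_{C^{\alpha,\alpha/2}}\leq C\delta\|v-v'\|.
\]
Therefore
\[
\|\cT(N(v)-N(v'))\|\leq C\big(\delta\log(1/\delta)+\delta^{1/2}+\delta^{1/4}\big)\|v-v'\|.
\]
For small $\delta$, the contraction mapping theorem gives a solution with $\|v\|\leq\delta^{9/4}$. It is smooth by parabolic regularity. It is rotationally invariant about the $x_1$-axis, because the iterates starting from $0$ are.

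On $\{s\geq1\}$ we now have $\del_tg=\cP(g)$ and $R(g)\leq C\delta^{9/4}$. The linearisation of $W$ sends $2\phi\bar g$ to $-\nabla\phi$, so on the same set
\begin{equation}\label{velocity}
V=\delta(\nabla\Phi-\del_1)+\delta^{3/2}s^{-2}\del_s+O(\delta^2).
\end{equation}

\textbf{Step 3 - The flow and the subsolution.} The field $\nabla\Phi-\del_1$ is tangent to the unit sphere. So \eqref{velocity} shows that $V$ points strictly outwards there, for small $\delta$. The flow $\Psi_t$ of the bounded field $V$ therefore maps $\mfd:=\{s>1\}$ into itself. It follows that $\Psi_t^*g(t)$ is a Ricci flow on $\mfd$, with $R\leq C\delta^{9/4}$.

Put $r:=\Lambda/\delta$ and $p:=(2r,0,0)$. The initial ball of radius $r$ about $p$ is compactly contained in $\{s>3\}$. By symmetry, $\Psi_t(p)$ stays on the $x_1$-axis. On the part of this axis where $x_1\geq2$, we have $\del_1\Phi=s^{-3}\leq1/8$, so \eqref{velocity} gives $V^1\leq-\delta/2$. Hence $\Psi_{t_*}(p)=(2,0,0)$ for some $t_*\leq4\Lambda\delta^{-2}$.

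Let $\ph:=(s^{-2}-\frac19)\circ\Psi_t$. Then $\ph\leq1$, and $\ph\leq0$ on the initial ball. Where $\ph>0$ we have $1<s\circ\Psi_t<3$, and so
\[
\Box\ph=\big(V(s^{-2})-\Delta_gs^{-2}\big)\circ\Psi_t=\big(-2s^{-4}+O(\delta)\big)\circ\Psi_t<0.
\]
Thus $\ph$ is a unit subsolution, and $\ph(p,t_*)=5/36>1/8$.

Finally, rescale parabolically so that $r$ becomes $1$. Then $t_*\leq4/\Lambda\leq\eps$, and $R\leq C\delta^{1/4}\leq\eps$ for small $\delta$.
\end{proof}

\begin{thebibliography}{Ham88}

\bibitem[BZ17]{BZ17} R. H. Bamler and Q. S. Zhang. Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature. \emph{Adv. Math.} 319 (2017).

\bibitem[Che09]{Che09} B.-L. Chen. Strong uniqueness of the Ricci flow. \emph{J. Differential Geom.} 82 (2009).

\bibitem[CZ06]{CZ06} B.-L. Chen and X.-P. Zhu. Uniqueness of the Ricci flow on complete noncompact manifolds. \emph{J. Differential Geom.} 74 (2006).

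\bibitem[Chu99]{Chu99} S.-Y. Chung. Uniqueness in the Cauchy problem for the heat equation. \emph{Proc. Edinburgh Math. Soc.} 42 (1999).

\bibitem[CK94]{CK94} S.-Y. Chung and D. Kim. An example of nonuniqueness of the Cauchy problem for the heat equation. \emph{Comm. Partial Differential Equations} 19 (1994).

\bibitem[Flo26]{Flo26} L. Flower. A sharp local maximum principle for Ricci flow. arXiv:2611.37233 (2026).

\bibitem[Fre85]{Fre85} M. Freidlin. Limit theorems for large deviations and reaction-diffusion equations. \emph{Ann. Probab.} 13 (1985).

\bibitem[GW79]{GW79} R. E. Greene and H. Wu. $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979).

\bibitem[Ham88]{Ham88} R. S. Hamilton. The Ricci flow on surfaces. \emph{Contemp. Math.} 71 (1988).

\bibitem[HP26]{HP26} Shaochuang Huang and Z. Peng. Local entropy and pseudolocality for complete Ricci flows. arXiv:2612.05623 (2026).

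\bibitem[Hua18]{Hua18} Shaosai Huang. Notes on Ricci flows with collapsing initial data (I): Distance distortion. arXiv:1808.07394 (2018).

\bibitem[Kin93]{Kin93} J. R. King. Exact polynomial solutions to some nonlinear diffusion equations. \emph{Physica D} 64 (1993).

\bibitem[LT22]{LT22} M.-C. Lee and L.-F. Tam. Some local maximum principles along Ricci flows. \emph{Canad. J. Math.} 74 (2022).

\bibitem[Per02]{Per02} G. Perelman. The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159 (2002).

\bibitem[Ros95]{Ros95} P. Rosenau. Fast and superfast diffusion processes. \emph{Phys. Rev. Lett.} 74 (1995).

\bibitem[Shi89]{Shi89} W.-X. Shi. Deforming the metric on complete Riemannian manifolds. \emph{J. Differential Geom.} 30 (1989).

\bibitem[ST22]{ST22} M. Simon and P. M. Topping. Local control on the geometry in 3D Ricci flow. \emph{J. Differential Geom.} 122 (2022).

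\bibitem[Top12]{Top12} P. M. Topping. Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities. \emph{Int. Math. Res. Not.} (2012).

\end{thebibliography}

\end{document}
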